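\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem*{theoA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{rmk}{Remark}
\newcommand{\cN}{\mathcal N}

\title{Windmills and Books:\\ The two sides of the Laplacian spectral gap at $1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\varepsilon_-$ and $\varepsilon_+$ be the distances from $1$ to the nearest normalized Laplacian eigenvalue on its left and on its right. Jost, Mulas and Zhang proved that $\min\{\varepsilon_-,\varepsilon_+\}\le\frac12$ for connected graphs on at least three vertices. We show that, unless the graph is complete, the same bound holds for the geometric mean $\sqrt{\varepsilon_-\varepsilon_+}$. If all degrees are at least $d\ge3$, the geometric mean is at most $\sqrt{d-1}/d$. These bounds are sharp for every $d$. The extremal graphs are the windmills, the books, the incidence graphs of projective planes, and the strongly regular graphs in which non-adjacent vertices have one common neighbor. We also show that, apart from complete graphs and the pentagon, even the arithmetic mean is at most $\frac12$ if $\varepsilon_+\ge\frac13$ or if the graph is triangle-free, and we determine the cases of equality.

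\vspace{0.2cm}
\noindent{\bf Keywords:} Normalized Laplacian; Spectral gaps; Maximal gap interval; Windmill graph; Strongly regular graph
\end{abstract}

\section{Introduction}
Sharp eigenvalue inequalities tend to single out very few objects. For finite graphs, one may ask how large an interval the spectrum can avoid, and which graphs avoid it. Koll\'ar and Sarnak \cite{KS} studied this question systematically for cubic graphs. Guo and Royle \cite{GR1,GR2} classified the cubic graphs with no adjacency eigenvalue in $(-1,1)$, and those with none in $(-2,0)$.

We work with arbitrary degrees, and with the normalized Laplacian
\[
\Delta f(v)=f(v)-\frac1{\deg v}\sum_{w\sim v}f(w)
\]
of a finite simple graph \cite{Chung}. Its eigenvalues $\lambda_i$ lie in $[0,2]$ and have mean $1$. The gap around $1$ has two sides,
\[
\varepsilon_-:=\min\{1-\lambda_i:\lambda_i\le1\},\qquad
\varepsilon_+:=\min\{\lambda_i-1:\lambda_i\ge1\}.
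\]
Earlier work concerns the shorter side $\varepsilon:=\min\{\varepsilon_-,\varepsilon_+\}$. Jost, Mulas and Zhang \cite{JMZ} proved that $\varepsilon\le\frac12$ for connected graphs on at least three vertices, with equality exactly for petal graphs and book graphs. They also proved that $\varepsilon\le\sqrt{d-1}/d$ if all degrees are at least $d\ge3$. Guo and Zhang \cite{GZ} showed that the latter bound is attained exactly by the incidence graphs of projective planes of order $d-1$.

These results put no restriction on the longer side. Here we show that, for non-complete graphs, both bounds hold for $\sqrt{\varepsilon_-\varepsilon_+}$ in place of $\varepsilon$, and we find all extremal graphs. There are now infinitely many of them for every $d$. We then consider the length $\varepsilon_-+\varepsilon_+$ of the gap. We conjecture that it is at most $1$, except for complete graphs and the pentagon. We prove this for all gaps that reach $\frac43$ and for all triangle-free graphs. The general conjecture remains open.

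\section{Main results}\label{sec:main}
Throughout, $\Gamma=(V,E)$ is a finite, simple, connected graph that is \emph{not complete}. We write $d_v$ for the degree of $v$, $\delta$ for the smallest degree, $\cN(v)$ for the neighborhood of $v$, and $\cN[v]:=\cN(v)\cup\{v\}$.

\begin{definition}[Windmill]
For $d,m\ge2$, the \emph{windmill} $W(d,m)$ consists of $m$ disjoint copies of $K_d$ and one more vertex that is adjacent to all the others.
\end{definition}

The distinct eigenvalues of $W(d,m)$ are $0$, $\frac1d$ and $1+\frac1d$; see \cite{DO}. The petal graphs of \cite{JMZ} are the triangle and the graphs $W(2,m)$.

\begin{definition}[Book]
A \emph{book} consists of two vertices joined by $m\ge1$ internally disjoint paths of length $3$.
\end{definition}

The distinct eigenvalues of a book are $0,\frac12,\frac32,2$. We shall use the following result.

\begin{theoA}[\cite{JMZ}]
A connected graph on at least three vertices has $\varepsilon\le\frac12$. Equality holds exactly for the triangle, the windmills $W(2,m)$ and the books.
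\end{theoA}

Our first theorem concerns the geometric mean.

\begin{theo}\label{thm:product}
Let $d=2$, or let $3\le d\le\delta$. Then
\[
\sqrt{\varepsilon_-\varepsilon_+}\le\frac{\sqrt{d-1}}{d}.
\]
Equality holds if and only if $\Gamma$ is one of the following:
\begin{itemize}
\item a windmill $W(d,m)$;
\item a strongly regular graph of degree $d$ in which non-adjacent vertices have exactly one common neighbor;
\item a book, if $d=2$;
\item the incidence graph of a projective plane of order $d-1$, if $d\ge3$.
\end{itemize}
\end{theo}

For $d=2$ there is no assumption on the degrees, and the only strongly regular graph in the list is the pentagon $C_5$. Complete graphs have to be excluded, since $\varepsilon_-\varepsilon_+=\frac1d$ for $K_{d+1}$.

All listed graphs attain the bound. For windmills and books, this follows from the spectra above. For the other two classes, the adjacency eigenvalues different from $\pm d$ take two values, whose product is $1-d$; see \cite{BH}.

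Our second theorem concerns the arithmetic mean.

\begin{theo}\label{thm:sum}
Let $\Gamma\ne C_5$. Assume that $\varepsilon_+\ge1/\max\{3,\delta\}$ or that $\Gamma$ is triangle-free. Then
\[
\varepsilon_-+\varepsilon_+\le1,
\]
with equality if and only if $\Gamma$ is a windmill, a book or the Petersen graph. In particular, consecutive eigenvalues of $\Gamma$ differ by at most $1$.
\end{theo}

The pentagon has $\varepsilon_\pm=(\sqrt5\pm1)/4$, so its gap has length $\sqrt5/2$.

\begin{rmk}
An open interval is a \emph{gap interval} for a class of graphs if infinitely many of them have no eigenvalue in it \cite{KS,JMZ}. By Theorem \ref{thm:product}, $(\frac1d,1+\frac1d)$ is a maximal gap interval for connected graphs with $\delta\ge d$, for every $d\ge2$. By Theorem \ref{thm:sum}, $(\frac13,\frac43)$ is a maximal gap interval for the class of all connected graphs. Theorem \ref{thm:sum} also determines the graphs that avoid $(b,1+b)$ for every $b\in[\frac13,1)$. Theorem A is the case $b=\frac12$.
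\end{rmk}

\begin{rmk}
We conjecture that the conclusion of Theorem \ref{thm:sum} holds for every $\Gamma\ne C_5$. We have not proved this for graphs that contain a triangle and have $\varepsilon_+<1/\max\{3,\delta\}$. For them, Theorem \ref{thm:product} gives
\[
\varepsilon_-+\varepsilon_+\le1+\varepsilon_-\varepsilon_+\le1+\frac{d-1}{d^2},\qquad d=\max\{2,\delta\}.
\]
\end{rmk}

We close this section with three lemmas on which the proofs are based. Let $P:=\mathrm{Id}-\Delta$. This operator is self-adjoint for $\langle f,g\rangle:=\sum_vd_vf(v)g(v)$, and its spectrum lies in $[-1,1]$. Given $a,b\in(0,1]$, we call a graph without isolated vertices \emph{$(a,b)$-gapped} if $P$ has no eigenvalue in $(-b,a)$. For $\Gamma$, this means that $\varepsilon_-\ge a$ and $\varepsilon_+\ge b$. We put
\[
t:=a-b,\qquad p:=ab,\qquad e_k:=\frac1k-p,\qquad e(S):=\sum_{w\in S}e_{d_w}\quad(S\subseteq V),
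\]
\[
Q(f,g):=\langle(P-a)f,(P+b)g\rangle,\qquad Q(f):=Q(f,f).
\]
We identify each vertex with its indicator function. Thus $u-v$ is the function with value $1$ at $u$, value $-1$ at $v$, and value $0$ elsewhere. The symbol $[u\sim v]$ is $1$ if $u\sim v$ and $0$ otherwise.

\begin{lemma}\label{lem:Q}
For distinct vertices $u$ and $v$,
\begin{gather}
Q(v)=e(\cN(v)),\qquad Q(u,v)=\sum_{w\in\cN(u)\cap\cN(v)}\frac1{d_w}-t[u\sim v],\label{eq:entries}\\
Q(u-v)=e\big(\cN(u)\triangle\cN(v)\big)-2p\,|\cN(u)\cap\cN(v)|+2t[u\sim v].\label{eq:pair}
\end{gather}
If $\Gamma$ is $(a,b)$-gapped, then $Q(f)\ge0$ and
\begin{equation}\label{eq:CS}
Q(f,g)^2\le Q(f)Q(g)\qquad\text{for all }f,g.
\end{equation}
\end{lemma}
\begin{proof}
Expanding $(P-a)(P+b)=P^2-tP-p$ gives \eqref{eq:entries}, and hence \eqref{eq:pair}. For a gapped graph this operator is positive semidefinite.
\end{proof}

For $a=b$, the inequality $Q(u-v)\ge0$ is the main tool of \cite{JMZ,GZ}. The entries \eqref{eq:entries} appear in \cite{DO}, and the positivity of such quadratic polynomials is also the starting point of \cite{GR1}.

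A \emph{cherry} $(u,x,w)$ is an induced path $u\sim x\sim w$, and $u,w$ are its \emph{ends}. By \eqref{eq:entries}, every cherry satisfies
\begin{equation}\label{eq:cherry}
Q(u-w)\le e(\cN(u)\setminus\{x\})+e(\cN(w)\setminus\{x\})-2p,
\end{equation}
with equality exactly if $x$ is the only common neighbor of $u$ and $w$.

The second lemma uses cubic polynomials. For $\emptyset\ne U\subsetneq V$, let $\mu(U)$ be the largest eigenvalue of the principal submatrix of $P$ on $U$. Let also $\sigma(v):=\frac1{d_v}\sum_{w\sim v}\frac1{d_w}$.

\begin{lemma}\label{lem:cubic}
Let $\Gamma$ be $(a,b)$-gapped, with $a+b\ge1$. Suppose that $\|\psi\|=1$ and $P\psi=\mu\psi+r$, where $\psi$ and $r$ have disjoint supports. Then
\begin{align}
\langle r,Pr\rangle&\le(a-\mu)\big(2\|r\|^2-(b+\mu)(1-\mu)\big),\label{eq:c1}\\
-\langle r,Pr\rangle&\le(b+\mu)\big(2\|r\|^2-(a-\mu)(1+\mu)\big).\label{eq:c2}
\end{align}
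Consequently:
\begin{enumerate}[(i)]
\item $\sigma(v)\ge b/2$ for every $v$, and $\sigma(v)\ge a/2$ if $v$ lies in no triangle.
\item If a vertex of degree $2$ has adjacent neighbors $z,w$, then $\frac1{d_zd_w}\le a\big(\frac1{d_z}+\frac1{d_w}-b\big)$.
\item If $\mu(U)<a$, then some $y\notin U$ has at least $\frac12(\mu(U)+b)\,d_y$ neighbors in $U$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\alpha=a-\mu$ and $\beta=b+\mu$. For $j=1,2,3$, the numbers $\langle\psi,(P-\mu)^j\psi\rangle$ are $0$, $\|r\|^2$ and $\langle r,Pr\rangle-\mu\|r\|^2$. Therefore
\begin{equation}\label{eq:cubic}
\langle\psi,(P-a)(P+b)(1\pm P)\psi\rangle
=\big(1\pm(\beta-\alpha)\big)\|r\|^2-\alpha\beta(1\pm\mu)\pm\langle r,Pr\rangle.
\end{equation}
Both operators on the left are positive semidefinite. Since $1\le\alpha+\beta$, we obtain \eqref{eq:c1} and \eqref{eq:c2}.

For (i) and (ii), take $\psi$ supported on one vertex $v$. Then $\mu=0$, $\|r\|^2=\sigma(v)$, and $\langle r,Pr\rangle=\frac2{d_v}\sum\frac1{d_zd_w}$, where the sum runs over the edges $zw$ inside $\cN(v)$.

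For (iii), take a non-negative eigenfunction $\psi$ for $\mu=\mu(U)$, extended by zero. Then $\langle r,Pr\rangle\ge0$, so $2\|r\|^2\ge(b+\mu)(1-\mu)$. On the other hand, with $n_y=|\cN(y)\cap U|$,
\[
\|r\|^2\le\sum_{y\notin U}\frac{n_y}{d_y}\sum_{u\sim y}\psi(u)^2
\le\Big(\max_{y\notin U}\frac{n_y}{d_y}\Big)\langle\psi,\Delta\psi\rangle
=(1-\mu)\max_{y\notin U}\frac{n_y}{d_y}.\qedhere
\]
\end{proof}

The third lemma extends the removal of pendant vertices used in \cite{JMZ}.

\begin{lemma}\label{lem:delete}
Let $\Gamma$ be $(a,b)$-gapped, let $K=\cN[v]\ne V$, and let $H$ be the graph formed by the edges that meet $K$. Assume that the operator $P$ of $H$ has only one eigenvalue $\ge a$, counted with multiplicity. Then $\Gamma'=\Gamma-K$ has no isolated vertex and is $(a,b)$-gapped. Moreover, every eigenfunction of $P$ on $\Gamma'$ with eigenvalue $-b$ vanishes at all vertices that have a neighbor in $K$.
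\end{lemma}
\begin{proof}
For a graph $G$, consider the quadratic forms of $a-P$ and $b+P$,
\begin{align*}
M^-_G(f)&=\sum_{uw\in E(G)}\big(af(u)^2+af(w)^2-2f(u)f(w)\big),\\
M^+_G(f)&=\sum_{uw\in E(G)}\big(bf(u)^2+bf(w)^2+2f(u)f(w)\big).
\end{align*}
Let $k$ and $k'$ count the eigenvalues $\ge a$ of $P$ on $\Gamma$ and on $\Gamma'$, ignoring isolated vertices. The form $M^-_\Gamma=M^-_H+M^-_{\Gamma'}$ is positive definite on a subspace of codimension at most $1+k'$. Hence $k\le k'+1$.

Since $\Gamma$ is gapped, $M^+_\Gamma$ has positive index $k$. The function $v$ is positive for this form, and orthogonal to all $f$ supported in $V\setminus K$. On those functions,
\[
M^+_\Gamma(f)=M^+_{\Gamma'}(f)+b\sum_{w\notin K}|\cN(w)\cap K|\,f(w)^2
\]
therefore has positive index at most $k-1\le k'$. It is positive definite on the span of the $k'$ eigenfunctions of $\Gamma'$ with eigenvalues $\ge a$. It would stay positive definite if we added an isolated vertex, an eigenfunction with eigenvalue in $(-b,a)$, or an eigenfunction for $-b$ that is non-zero at a neighbor of $K$. So none of these exists.
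\end{proof}

\section{Proof of the main results}
Section \ref{sec:d3} proves Theorem \ref{thm:product} for $d\ge3$. Section \ref{sec:small} treats vertices of degree $1$ and $2$, and Section \ref{sec:end} completes both theorems.

\subsection{The case $d\ge3$}\label{sec:d3}
If $\varepsilon_-\varepsilon_+\ge(d-1)/d^2$, then $\Gamma$ is $(a,b)$-gapped for some $a,b$ with $ab=(d-1)/d^2$. So it suffices to prove the following.

\begin{prop}\label{prop:d3}
Let $3\le d\le\delta$, and let $\Gamma$ be $(a,b)$-gapped with $p=(d-1)/d^2$. Then $\Gamma$ is one of the graphs listed in Theorem \ref{thm:product}.
\end{prop}

We keep these assumptions throughout this subsection. Call a vertex \emph{low} if its degree is $d$ or $d+1$, and \emph{high} otherwise. We have
\[
d^2e_d=1,\qquad d^2e_{d+1}=\frac1{d+1},\qquad e_k<0\quad(k\ge d+2).
\]
For $u\sim x$, let $g_x(u):=d^2e(\cN(u)\setminus\{x\})-(d-1)$. By \eqref{eq:entries} and \eqref{eq:cherry},
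\begin{equation}\label{eq:g}
Q(u)=\frac{g_x(u)}{d^2}+\frac1{d_x},\qquad
0\le d^2Q(u-w)\le g_x(u)+g_x(w)
\end{equation}
for every edge $ux$ and every cherry $(u,x,w)$, respectively. A low neighbor $u$ of $x$ has $g_x(u)<0$ unless it is of one of the following \emph{types at $x$}.
\begin{center}
\begin{tabular}{c|c|l|c}
Type & $d_u$ & Degrees in $\cN(u)\setminus\{x\}$ & $g_x(u)$\\\hline
O & $d$ & all equal to $d$ & $0$\\
A & $d+1$ & all equal to $d$ & $1$\\
B & $d+1$ & one equal to $d+1$, the others to $d$ & $1/(d+1)$
\end{tabular}
\end{center}
If $d_u=d$ and $u$ is not of type O, then $g_x(u)\le-d/(d+1)$.

If two non-adjacent low vertices $u,w$ have $c$ common neighbors, then \eqref{eq:pair} gives $0\le2(d+1-c)-2(d-1)c$. Hence
\begin{equation}\label{eq:one}
\text{non-adjacent low vertices have at most one common neighbor.}
\end{equation}
Call a cherry $(u,x,w)$ \emph{tight} if $d_u=d_w=d$. By \eqref{eq:g}, both ends are then of type O and $Q(u-w)=0$. By \eqref{eq:CS}, this implies $Q(u,\cdot)=Q(w,\cdot)$.

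The first step of the next proof is a variant of the reduction to regular graphs in \cite{GZ}.

\begin{lemma}\label{lem:regular}
If some cherry consists of three vertices of degree $d$, then $\Gamma$ is one of the $d$-regular graphs listed in Theorem \ref{thm:product}.
\end{lemma}
\begin{proof}
Let $(u,x,w)$ be such a cherry. All neighbors of $u$ have degree $d$. Let $y$ be one of them. If $\cN[y]=\cN[u]$, then $(y,x,w)$ is a cherry. Otherwise $u$ has a neighbor $y'\notin\cN[y]$, and $(y,u,y')$ is a cherry. In both cases, $y$ is again an end of a cherry with three vertices of degree $d$. By connectedness, $\Gamma$ is $d$-regular, and all cherries are tight.

By \eqref{eq:one}, each neighborhood $\cN(x)$ induces a disjoint union of cliques. There are at least two of them, since $\Gamma$ is regular and not complete. Thus $Q(u,\cdot)$ is the same for all $u\in\cN(x)$. It follows that $Q(u,w)=Q(u)=1/d$ whenever $u$ and $w$ are joined by a walk of even length.

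If $\Gamma$ is not bipartite, this applies to all pairs. By \eqref{eq:entries}, non-adjacent vertices have one common neighbor and adjacent vertices have $dt+1$. If $\Gamma$ is bipartite, any two vertices on the same side have exactly one common neighbor. Then $\Gamma$ is the incidence graph of a projective plane of order $d-1$.
\end{proof}

From now on we assume that there is no such cherry. The vertices of degree $d$ then induce a disjoint union of cliques, which we call \emph{cells}.

\begin{lemma}\label{lem:tight}
If $(u,x,w)$ is a tight cherry, then $a=1-\frac1d$ and $b=\frac1d$. The cells of $u$ and $w$ have $d$ vertices each, and all of them are adjacent to $x$.
\end{lemma}
\begin{proof}
Since $u$ and $w$ are of type O and $d_x>d$, both cells have $d$ vertices. Let $y\ne u$ lie in the cell of $u$, and let $x'$ be its only neighbor outside that cell. The equation $Q(u,y)=Q(w,y)$ gives $t=(d-2)/d$, which determines $a$ and $b$.

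Suppose that $x'\ne x$. Then $(P+b)(u-y)=r$, where $r=\frac1{d_x}x-\frac1{d_{x'}}x'$. By \eqref{eq:cubic} with $\mu=-b$,
\[
0\le\langle u-y,(P-a)(P+b)(1+P)(u-y)\rangle=\langle r,Pr\rangle\le0.
\]
Hence $\langle r,Pr\rangle=0$ and $(P-a)(1+P)r=0$, so that $\|Pr\|^2=a\|r\|^2$. But the two non-zero values of $r$ have opposite signs, so
\[
\|Pr\|^2\le\frac1d\Big(\frac1{d_x}+\frac1{d_{x'}}\Big)=\frac{\|r\|^2}{d}.
\]
This contradicts $a>1/d$. The cell of $w$ is treated in the same way.
\end{proof}

In particular, the middle vertex of a tight cherry is high. So the neighbors of degree $d$ of a low vertex are pairwise adjacent.

\begin{lemma}\label{lem:A}
Suppose that the set $Z$ of vertices of type A at $x$ is non-empty. Then $\Gamma$ has no tight cherry, and $d^2e(\cN(x)\setminus Z)>d$. In particular, $x$ is high.
\end{lemma}
\begin{proof}
Let $z\in Z$. Then $K=\cN(z)\setminus\{x\}$ is a cell of $d$ vertices whose only outside neighbor is $z$. Let $y\in K$. The cherry $(y,z,x)$ gives $g_z(x)\ge0$, so $x$ has a low neighbor $w\ne z$. Now $(z,x,w)$ is a cherry, and
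\[
Q(z-w)\le\frac2{d^2},\qquad Q(y)=\frac1{d+1},\qquad Q(z-w,y)=\frac{d-1}d-t.
\]
By \eqref{eq:CS}, $(d-1-dt)^2\le\frac12$. Hence $dt>d-\frac74\ge\frac54$, and Lemma \ref{lem:tight} excludes tight cherries.

Let $n=|Z|$, and let $f$ be the indicator function of $Z$. Then $Q(f)=n/d^2+n^2/d_x$ and $Q(x,f)=-nt$. By \eqref{eq:CS},
\[
t^2\le\frac{Q(x)}{d_x}+\frac{Q(x)}{nd^2}.
\]
The first term is at most $1/d^2$. If $d^2e(\cN(x)\setminus Z)\le d$, then $d^2Q(x)\le d+n\le n(d+1)$. This gives $(dt)^2\le1+(d+1)/d^2\le\frac{13}9<(\frac54)^2$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:low}
Every cherry with low ends is tight.
\end{lemma}
\begin{proof}
By \eqref{eq:g}, it suffices to exclude types A and B. Suppose first that $z$ is of type B at $x$. Write $\cN(z)\setminus\{x\}=K\cup\{z'\}$, where $d_{z'}=d+1$ and $K$ is a clique of $d-1$ vertices of degree $d$.

Assume that some $y\in K$ is not adjacent to $z'$. By Lemma \ref{lem:A}, $z'$ is not of type A at $z$. The cherry $(y,z,z')$ then gives $g_z(y)\ge-1/(d+1)$, so $y$ is of type O at $z$. Its cell is therefore $K\cup\{y_0\}$ for some further vertex $y_0$. By \eqref{eq:one}, $y_0\sim z$. But then $z$ is of type A at the low vertex $z'$, contrary to Lemma \ref{lem:A}.

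Thus $U=K\cup\{z,z'\}$ is a clique. The only edges leaving it are $zx$ and one edge $z'x'$. The difference of two vertices of $K$ is an eigenfunction of $P$ for $-1/d$. So $b\le1/d$, and hence $a\ge1-1/d$ and $a+b\ge1$. We can therefore use Lemma \ref{lem:cubic}.

\begin{enumerate}[{Case} 1:]
\item $b>1/(d+1)$. Let $\psi=(z-z')/\|z-z'\|$. Then $\mu=-1/(d+1)$, $\langle r,Pr\rangle\le0$, and
\[
2\|r\|^2\le\frac2{d(d+1)}<\frac{d-1}{d+1}\le(a-\mu)(1+\mu).
\]
This contradicts \eqref{eq:c2}.

\item $b\le1/(d+1)$, so that $a\ge1-1/d^2$. Let $f$ be $1$ on $K$, $1-\frac1{2d}$ on $\{z,z'\}$, and $0$ elsewhere. Then $Pf\le(1-1/d^2)f$ on $U$, with strict inequality at $z$ and $z'$ because $(2d-1)(d+1)<d^3$. By the Perron--Frobenius theorem, $\mu(U)<a$. The indicator function of $U$ gives $\mu(U)\ge\frac{d(d+1)}{d(d+1)+2}\ge\frac67$. By Lemma \ref{lem:cubic}(iii), $x$ or $x'$ has at least $\frac37$ of its neighbors in $U$. If $x\ne x'$, this fraction is at most $\frac13$. If $x=x'$, then $x$ is high by \eqref{eq:one}, and the fraction is at most $\frac25$. Both are contradictions.
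\end{enumerate}

So type B does not occur. Suppose now that type A occurs at $x$, and let $Z$ be as in Lemma \ref{lem:A}. A clique $S\subseteq\cN(x)$ of low vertices satisfies $d^2e(S)\le d$. Indeed, either $|S|\le d$, or $S$ consists of $d+1$ vertices of degree $d+1$. By Lemma \ref{lem:A}, $\cN(x)\setminus Z$ thus contains two non-adjacent low vertices. By \eqref{eq:g}, both are of type O. They form a tight cherry, contrary to Lemma \ref{lem:A}.
\end{proof}

\begin{lemma}\label{lem:exists}
There is a cherry with low ends.
\end{lemma}
\begin{proof}
Suppose not. Then the low neighbors of any vertex form a clique. If $g_x(u)\ge0$, then $u$ has a neighbor of degree $d$, since otherwise $g_x(u)\le1-(d-1)$. As $\Gamma$ contains a cherry, \eqref{eq:g} shows that vertices of degree $d$ exist.

Let $y$ be any of them, and let $K_y$ be the clique of low vertices in $\cN[y]$. We claim that no $z\in K_y$ has a neighbor $w\notin\cN[y]$. Otherwise, $g_z(w)\ge0$ by \eqref{eq:g}. Every low neighbor of $w$ other than $z$ is adjacent to $z$, hence to $y$, and so lies in $K_y\setminus\{y,z\}$. This forces $|K_y|=d+1$, with all vertices of $K_y\setminus\{y,z\}$ of degree $d$ and adjacent to $w$. That is impossible, which proves the claim. So all vertices of $K_y$ have degree $d$ and closed neighborhood $\cN[y]$. Since $\Gamma$ is not complete, $|K_y|\le d$.

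Choose $z\in\cN[y]\setminus K_y$. It is high, so it has a neighbor $w\notin\cN[y]$. Then $w$ is high and $g_z(w)\ge0$. Hence $w$ has a neighbor $y''$ of degree $d$, and the set of its low neighbors is $K_{y''}$. Since $d_w\ge d+2$, it has a high neighbor other than $z$, so
\[
0\le g_z(w)<|K_{y''}|-(d-1).
\]
Thus $|K_{y''}|=d$ and $g_z(w)<1$. Starting again from $y''$, we may assume that $|K_y|=d$ as well. For $y'\in K_y\setminus\{y\}$, we then find
\begin{gather*}
Q(y-w)<\frac1{d^2},\qquad Q(y'+y'')=\frac1{d_z}+\frac1{d_w}<1,\\
Q(y-w,y'+y'')=\Big(\frac{d-2}d-t\Big)-\Big(\frac{d-1}d-t\Big)=-\frac1d.
\end{gather*}
This contradicts \eqref{eq:CS}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:d3}]
If Lemma \ref{lem:regular} applies, we are done. Otherwise, Lemmas \ref{lem:tight}, \ref{lem:low} and \ref{lem:exists} give $b=1/d$ and a vertex $x$ whose low neighbors form $m\ge2$ cells of $d$ vertices each. Let $S$ be the set of high neighbors of $x$. Let $f$ be $1$ at $x$, $-1/d$ on these cells, and $0$ elsewhere. Then $(P+b)f$ vanishes on the cells, and
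\[
Q(f)=\sum_{z\in S}\frac1{d_z}-\frac{|S|}d\Big(a+\frac m{d_x}\Big)\le e(S).
\]
Since $Q(f)\ge0$, the set $S$ is empty, and $\Gamma=W(d,m)$.
\end{proof}

\subsection{Graphs with small degrees}\label{sec:small}

\begin{prop}\label{prop:small}
Let $\Gamma$ be $(a,b)$-gapped, and assume one of the following:
\begin{itemize}
\item[\rm(I)] $a+b=1$, and either $b\ge\frac13$ or $\Gamma$ is triangle-free;
\item[\rm(II)] $ab=\frac14$ and $\frac14\le b<\frac13$.
\end{itemize}
Then {\rm(I)} holds, and $\Gamma$ is $W(3,m)$ with $b=\frac13$, or $W(2,m)$ or a book with $b=\frac12$, or the Petersen graph with $b=\frac23$, or $C_5$ with $b>\frac23$.
\end{prop}

We fix $(a,b)$ and suppose that $\Gamma$ is a counterexample with the fewest vertices. By Theorem A, $t\ne0$. Also $\Gamma\ne C_5$, since $C_5$ has $\varepsilon_-<\frac13$. Put $q:=1-4p$. Then $a+b\ge1$ and $0\le q\le t^2$, with $q=t^2$ in case (I). We shall use three observations.
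\begin{itemize}
\item If $p<\frac29$, then either $b>\frac23$, or $a>\frac23$ and $\Gamma$ is triangle-free. So Lemma \ref{lem:cubic}(i) gives
\begin{equation}\label{eq:sigma}
p<\tfrac29\quad\Longrightarrow\quad\sigma(v)>\tfrac13\ \text{ for all }v.
\end{equation}
\item If $p\ge\frac29$, then $q\le\frac19$, $e_2\le\frac5{18}$, $0<e_3\le\frac19$, $0\le e_4\le\frac1{36}$, and $e_k<0$ for $k\ge5$.
\item If $t>0$ and $\Gamma$ contains a triangle, then $p\ge\frac29$ and $\frac14\le b<\frac12<a$.
\end{itemize}

First, $\delta\le2$. Otherwise $p\ge\frac29$ by \eqref{eq:sigma}. Then Theorem \ref{thm:product} for $d=3$ holds with equality, so $(a,b)=(\varepsilon_-,\varepsilon_+)$ and $\{a,b\}=\{\frac13,\frac23\}$. Among the extremal graphs, this leaves $W(3,m)$ and the Petersen graph, which are not counterexamples.

Next, whenever Lemma \ref{lem:delete} applies to $K$,
\begin{equation}\label{eq:comp}
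\begin{gathered}
\text{each component of $\Gamma-K$ is $C_5$, with $b>\tfrac23$,}\\
\text{or $K_n$, with $n\ge2$ and $b<\tfrac1{n-1}$.}
\end{gathered}
\end{equation}
Indeed, by minimality, any other component would be $K_{1+1/b}$, a windmill, a book or the Petersen graph, with $-b$ as an eigenvalue of $P$. In these graphs, the eigenfunctions for $-b$ have no common zero, contrary to Lemma \ref{lem:delete}. For complete graphs and the Petersen graph, this follows from vertex-transitivity. For windmills and books, take the value $1$ at the one or two central vertices and $-b$ elsewhere.

\begin{lemma}\label{lem:pentagon}
No $5$-cycle of $\Gamma$ has four vertices of degree $2$.
\end{lemma}
\begin{proof}
Let $y,u,x,x',w$ be such a cycle, with $d_y\ge3$. The eigenfunctions of $C_5$ that are odd under the reflection fixing $y$ extend by zero to $\Gamma$. Their eigenvalues are $(-1\pm\sqrt5)/4$. So (I) holds and $\tau:=-t\in(0.38,0.62)$. Then
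\[
Q(u+w-x-x')=\frac4{d_y}-1-2\tau(1-\tau)<0.\qedhere
\]
\end{proof}

\subsubsection{The case $\delta=1$}
Let $v$ be a vertex of degree $1$, with neighbor $u$. Since $\max\{a,b\}>\frac12$, Lemma \ref{lem:cubic}(i) gives $d_u\in\{2,3\}$, and $d_u=2$ if $b>\frac23$. Moreover, $\Gamma$ is not bipartite: otherwise its spectrum is symmetric and $\varepsilon>\frac12$, contrary to Theorem A.

Lemma \ref{lem:delete} applies to $K=\{u,v\}$, because $H$ is a star. We go through the possibilities in \eqref{eq:comp}.

A component $C_5$ forces $d_u=2$, and is then excluded by Lemma \ref{lem:pentagon}.

Suppose that some component is $K_n$ with $n\ge3$. Then $b<\frac12$, so $p\ge\frac29$. A neighbor $w$ of $u$ in this component satisfies
\[
Q(v)Q(w)\le\Big(\frac1{d_u}-\frac29\Big)\Big(\frac1{d_u}+\frac13\Big)<\frac1{d_u^2}=Q(v,w)^2,
\]
contrary to \eqref{eq:CS}.

So all components are single edges. As $\Gamma$ is not bipartite, it is a triangle with one pendant vertex. Then $P$ has the eigenvalues $-\frac12$ and $(\sqrt{33}-3)/12\in(0,\frac12)$, contrary to $a+b\ge1$.

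\subsubsection{The case $\delta=2$}

\begin{lemma}\label{lem:two}
Every vertex has at most one neighbor of degree $2$.
\end{lemma}
\begin{proof}
Suppose that $y$ has two neighbors $u,w$ of degree $2$.

\emph{Case 1: $u\not\sim w$.} Let $x\sim u$ and $x'\sim w$ be their other neighbors, with $d_x\le d_{x'}$. By \eqref{eq:pair}, $x\ne x'$. We have
\[
Q(u-w)=\frac1{d_x}+\frac1{d_{x'}}-4p,\qquad Q(u-w,x)=-t-\frac{[x\sim x']}{d_{x'}},
\]
and $Q(x)\le d_xe_2$. Hence
\begin{equation}\label{eq:prod}
Q(u-w)Q(x)\le(2-4pd_x)\big(\tfrac12-p\big)\le q(1-2p)<t^2.
\end{equation}
By \eqref{eq:CS}, $x\sim x'$ and $\tau:=-t>0$. In particular $q=\tau^2$.

Lemma \ref{lem:pentagon} gives $d_{x'}\ge3$, so $Q(u-w)\ge0$ forces $p\le\frac5{24}<\frac29$. By \eqref{eq:sigma}, $\sigma(w)>\frac13$, and thus $d_y=2$. Lemma \ref{lem:pentagon} now gives $d_x\ge3$. Consequently,
\[
0\le Q(u-w)\le\tau^2-\tfrac13,\qquad 0\le Q(u-y)\le(1-\tau)^2-\tfrac16,
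\]
and $0.57<\tau<0.6$. The first bound in \eqref{eq:prod} is then at most $(3\tau^2-1)/2<0.04$, whereas $Q(u-w,x)\ge\tau-\frac13>0.2$. This contradicts \eqref{eq:CS}.

\emph{Case 2: $u\sim w$.} Then $u-w$ is an eigenfunction of $P$ for $-\frac12$, so $t>0$, $p\ge\frac29$ and $\frac14\le b<\frac12<a$. Lemma \ref{lem:cubic}(iii) with $U=\{u,w\}$ gives $d_y\le5$. Let $K=\{u,w,y\}$. On functions that vanish at $y$, the operator $P$ of $H$ has Rayleigh quotient at most $\frac12$, so Lemma \ref{lem:delete} applies.

Let $C$ be a component of $\Gamma-K$, and let $z\in C$ be a neighbor of $y$. By \eqref{eq:comp} and Case 1, $C$ is $K_3$ or $K_4$. If no vertex of $C$ has degree $2$ in $\Gamma$, then
\[
Q(u-z)\le e_2+3e_3-2p=\tfrac32q,\qquad Q(w)\le\tfrac7{18},\qquad Q(u-z,w)=-t,
\]
contrary to \eqref{eq:CS}. So $C$ is a triangle and contains a vertex $z_0$ of degree $2$. If $y$ has two neighbors in $C$, then $Q(z_0-y)\le2e_2+e_3-4p<0$. Thus $C$ has two vertices of degree $2$, and \eqref{eq:comp} also applies with $C$ in place of $K$. The connected graph $\Gamma-C$ is therefore complete, and $\Gamma$ consists of two triangles joined by an edge. But then $P$ has the eigenvalue $-\frac16\in(-b,a)$.
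\end{proof}

We use Lemma \ref{lem:two} without further mention when estimating $e(S)$.

\begin{lemma}\label{lem:lone}
Every vertex of degree $2$ has a neighbor of degree $2$.
\end{lemma}
\begin{proof}
Suppose that $\cN(x)=\{z,w\}$ with $3\le d_z\le d_w$. By \eqref{eq:sigma}, $p\ge\frac29$.

\emph{Case 1: $\tau:=-t>0$.} Here $q=\tau^2\le\frac19$. By Lemma \ref{lem:cubic}(i),
\[
\frac1{d_z}+\frac1{d_w}\ge b=\frac{1+\tau}2,
\]
so $d_z=3$ and $d_w\le5$. If $z\sim w$, then $Q(x-z)\le-\frac1{12}-2\tau+\frac54\tau^2<0$. So $(z,x,w)$ is a cherry.

Since $2e_3+4e_4<2p$, inequality \eqref{eq:cherry} shows that $w$ has a neighbor $y$ of degree $3$. The cherry $(x,w,y)$ gives
\[
0\le e_2+2e_3-2p=\tfrac54\tau^2-\tfrac1{12}.
\]
Hence $\tau>\frac16$, which forces $d_w=3$. Now $0\le Q(z-w)\le4e_3-2p\le0$. So $\tau=\frac13$, the vertex $x$ is the only common neighbor of $z$ and $w$, and the other neighbors of $z$ have degree $3$.

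It follows that $Q(x)=\frac29$, $Q(z)=\frac12$ and $Q(x,z)=\frac13$, so that $Q(3x-2z)=0$. However,
\[
Q(3x-2z,y)=1-\tfrac23|\cN(z)\cap\cN(y)|\ne0,
\]
contrary to \eqref{eq:CS}.

\emph{Case 2: $t>0$.} Let $K=\{x,z,w\}$. We claim that every $y\notin K$ with a neighbor in $K$ has at least four neighbors outside $K$. Suppose that it has at most three. If $y$ is adjacent to both $z$ and $w$, then $Q(x-y)\le e_2+2e_3-4p<0$. Otherwise, say $y\sim z$ and $y\not\sim w$; the order of $d_z$ and $d_w$ plays no role in this step. Using $9q\le1$, we get
\[
Q(x-y)\le\frac1{d_w}-\frac13+\frac32q\le q\Big(\frac9{d_w}-\frac32\Big),\qquad Q(w)\le\frac16+\frac{d_w}9.
\]
Thus $Q(x-y)Q(w)\le\frac34q<t^2$. But $Q(x-y,w)\le-t$, contrary to \eqref{eq:CS}. This proves the claim.

In particular, all such $y$ have degree at least $5$. If $z\not\sim w$, then \eqref{eq:cherry} gives $Q(z-w)<0$. So $K$ is a triangle, and $\frac14\le b<\frac12<a$. It now suffices to show that Lemma \ref{lem:delete} applies to $K$. Indeed, by \eqref{eq:comp}, all components of $\Gamma-K$ then have at most four vertices, which contradicts the claim.

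An edge from $u\in K$ to $V\setminus K$ contributes at least $(a-\frac1a)f(u)^2$ to $M^-_H(f)$. Hence $M^-_H$ is bounded below by the form on $K$ with matrix
\[
B=\begin{pmatrix}2a&-1&-1\\-1&m_z&-1\\-1&-1&m_w\end{pmatrix},\qquad m_u=2a-\Big(\frac1a-a\Big)(d_u-2).
\]
Also, $M^-_H$ is positive definite on functions that vanish on $K$. So it is enough that $B$ has two positive eigenvalues. Put $n_u=1-2am_u=2(1-a^2)d_u-3$. The leading $2\times2$ minor of $B$ is $-n_z$, and $2a\det B=n_zn_w-(2a+1)^2$. Since $2a>0$, it suffices that
\begin{equation}\label{eq:red}
n_z<0\qquad\text{or}\qquad n_zn_w<(2a+1)^2.
\end{equation}
As $n_z\le n_w$, this condition is preserved when $a$ increases.

From $Q(x)\ge0$ we get $\frac1{d_z}+\frac1{d_w}\ge2p\ge\frac49$. So either $d_z=3$, or $d_z=4$ and $d_w\le5$. Let $d_z=3$. In case (II), $a>\frac34$ and $n_z<0$. In case (I), $b\ge\frac13$, and Lemma \ref{lem:cubic}(iii) with $U=\{x,z\}$ and $\mu(U)=1/\sqrt6$ gives $2/d_w>0.37$, that is, $d_w\le5$. The remaining possibilities are as follows, where $a_0$ is a lower bound for $a$.
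\begin{center}
\begin{tabular}{c|c|c|c}
$(d_z,d_w)$ & $a_0$ & $n_zn_w$ at $a_0$ & $(2a_0+1)^2$\\\hline
$(3,3)$ & $0.5$ & $2.25$ & $4$\\
$(3,4),\ (3,5)$ & $0.56$ & $<4.33$ & $>4.49$\\
$(4,4)$ & $0.6$ & $<4.5$ & $4.84$\\
$(4,5)$ & $0.65$ & $<4.5$ & $5.29$
\end{tabular}
\end{center}
In the second and third rows, $a>a_0$ follows from Lemma \ref{lem:cubic}(ii) and $b\ge1-a$. In the last row, it follows from $a(1-a)\le p\le\frac9{40}$. Hence \eqref{eq:red} always holds.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:small}]
We have seen that $\delta=2$. By Lemmas \ref{lem:two} and \ref{lem:lone}, every vertex of degree $2$ lies on a path $y\sim x\sim x'\sim y'$ with $d_x=d_{x'}=2$, $d_y,d_{y'}\ge3$ and $y\ne y'$. Call $y$ and $y'$ \emph{terminals}. The cherry $(x,x',y')$ and the inequalities $Q(x\pm x')\ge0$ give
\begin{equation}\label{eq:thread}
e_{d_y}+e(\cN(y')\setminus\{x'\})\ge2p,\qquad (1-|t|)^2\ge1-\frac1{d_y}-\frac1{d_{y'}}.
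\end{equation}
The second inequality yields $|t|<0.43$, so $p>\frac15$ and $3e_3<2p$. By the first one, no terminal has degree $3$. The second now yields $|t|<0.3$, so $p>\frac29$ and $4e_3<2p$. Hence all terminals have degree at least $5$.

Fix such a path. By \eqref{eq:thread}, $y'$ has at least four neighbors $z$ of degree $3$ or $4$. They are not terminals, so they have no neighbor of degree $2$. For each of them,
\[
Q(x'-z)\le e_2+3e_3-2p=\tfrac32q,\qquad Q(x)<\tfrac13,\qquad Q(x'-z,x)=-t-\frac{[z\sim y]}{d_y}.
\]
By \eqref{eq:CS}, $t<0$ and $z\sim y$. Any two such vertices $z,z'$ therefore share the neighbors $y$ and $y'$. Then \eqref{eq:pair} gives $Q(z-z')\le4e_3-4p<0$. So there is no counterexample.
\end{proof}

\subsection{Completion of the proofs}\label{sec:end}
If $\varepsilon_-+\varepsilon_+\ge1$, then $1$ is not an eigenvalue of $\Delta$, so both $\varepsilon_-$ and $\varepsilon_+$ are positive. If in addition $\varepsilon_+\ge\frac13$, then $\Gamma$ satisfies (I) in Proposition \ref{prop:small} with $b=\max\{\frac13,1-\varepsilon_-\}$.

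\begin{proof}[Proof of Theorem \ref{thm:product}]
Only $d=2$ remains. Suppose that $\varepsilon_-\varepsilon_+\ge\frac14$. Then $\varepsilon_+\ge\frac14$ and $\varepsilon_-+\varepsilon_+\ge1$. If $\varepsilon_+<\frac13$, then $\Gamma$ satisfies (II) with $b=\varepsilon_+$, which Proposition \ref{prop:small} rules out. Otherwise it satisfies (I), and it is one of the graphs in that proposition. Among them, $W(3,m)$ and the Petersen graph have $\varepsilon_-\varepsilon_+=\frac29$. This leaves $W(2,m)$, the books and $C_5$, all of which have $\varepsilon_-\varepsilon_+=\frac14$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sum}]
Windmills, books and the Petersen graph have $\varepsilon_-+\varepsilon_+=1$. Conversely, suppose that $\varepsilon_-+\varepsilon_+\ge1$. If $\varepsilon_+\ge\frac13$, Proposition \ref{prop:small} applies as above. If $\varepsilon_+<\frac13$ and $\Gamma$ is triangle-free, it applies with $b=\varepsilon_+$.

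In the remaining case, $\delta\ge4$ and $\frac1\delta\le\varepsilon_+<\frac13$. Therefore
\[
\varepsilon_-\varepsilon_+\ge(1-\varepsilon_+)\varepsilon_+\ge\frac{\delta-1}{\delta^2}.
\]
By Theorem \ref{thm:product}, equality holds throughout. So $\varepsilon_+=1/\delta$, $\varepsilon_-=1-1/\delta$, and $\Gamma$ is one of the extremal graphs for $d=\delta$. It is not an incidence graph, since $\varepsilon_-\ne\varepsilon_+$. If it were strongly regular, its least adjacency eigenvalue would be $-1$. By interlacing, this is impossible for a graph that contains a cherry. Hence $\Gamma$ is a windmill.
\end{proof}

\begin{thebibliography}{9}
\bibitem{BH} A.~E. Brouwer and W.~H. Haemers. \emph{Spectra of Graphs}. Springer, 2012.
\bibitem{Chung} F.~Chung. \emph{Spectral Graph Theory}. American Mathematical Society, 1997.
\bibitem{DO} E.~R. van Dam and G.~R. Omidi. Graphs whose normalized Laplacian has three eigenvalues. \emph{Linear Algebra Appl.}, 435:2560--2569, 2011.
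\bibitem{GR1} K.~Guo and G.~F. Royle. Cubic graphs with no eigenvalues in the interval $(-1,1)$. arXiv:2409.02678, 2024.
\bibitem{GR2} K.~Guo and G.~F. Royle. Cubic graphs with no eigenvalues in the interval $(-2,0)$. arXiv:2506.05861, 2025.
\bibitem{GZ} Y.~Guo and D.~Zhang. Finite projective planes meet spectral gaps. arXiv:2509.06247, 2025.
\bibitem{JMZ} J.~Jost, R.~Mulas and D.~Zhang. Petals and books: The largest Laplacian spectral gap from 1. \emph{J. Graph Theory}, 104(4):727--756, 2023.
\bibitem{KS} A.~J. Koll\'ar and P.~Sarnak. Gap sets for the spectra of cubic graphs. \emph{Commun. Amer. Math. Soc.}, 1:1--38, 2021.
\end{thebibliography}

\end{document}
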